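# Superalgebra webs and generalized Schur algebras: a short proof by convolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of Davidson, Kujawa, Muth and Zhu on $(A,a)$-webs: the basis theorem, asymptotic faithfulness of the defining representation, and the equivalence with generalized Schur algebras. It works over any characteristic zero domain and for any set of colours. The idea is that webs with prescribed boundary colours form a supercommutative algebra under convolution, generated by single strands, and that convolution corresponds to the star product of Schur algebras. We also give a short proof of their Howe decomposition.

## 1. Previous results and what is new

Kleshchev and Muth [KM] defined the generalized Schur algebras $T^A_a(n,d)$ and studied their star product. Davidson, Kujawa, Muth and Zhu [DKMZ] defined a category of $(A,a)$-webs by generators and relations. They proved that it acts asymptotically faithfully on symmetric powers (their Theorem A), that it has an explicit basis, and that it describes the algebras $T^A_a(n,d)$ (Theorem B). For semisimple $A$ they obtained a Howe decomposition (Theorem C).

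For $A=\Bbbk$, the presentation and basis are due to Brundan, Entova-Aizenbud, Etingof and Ostrik [BEEO], building on [CKM]. See [B] for the quantum version and [BK] for webs of type Q. The only proof I know for general $(A,a)$ is that of [DKMZ].

The theorems below are those of [DKMZ]. What is new is the proof, which replaces each of the three long steps behind Theorems A and B.

1. The crossing relations, obtained in [DKMZ, §4] from ladder calculations and binomial identities, follow from one cancellation lemma.
2. The rewriting of arbitrary diagrams in [DKMZ, §6.5] is replaced by a check on one strand, because each generator acts on the convolution algebra by a homomorphism or a twisted derivation.
3. The explicit action formulas and sign comparison of [DKMZ, §§6.4, 7.3] are replaced by the observation that two algebra homomorphisms agree on generators.

This proof uses only textbook facts about bialgebras and symmetric superalgebras. It assumes no result about webs or generalized Schur algebras. Even the closure of $T^A_a(n,d)$ under multiplication [KM, Theorem 1], which [DKMZ] quotes, is a consequence.

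Several ideas have precedents. Crossing relations are derived inductively from the merge-split relation in [BEEO, Appendix]. Vienney [V] treats such relations as bialgebra axioms. The proof that $c^2=1$ was suggested by Schauenburg's theorem on commutative braided Hopf algebras [Sc]. Generation under the star product, on the Schur algebra side, is in [KM]. Testing faithfulness on multilinear vectors goes back to Schur and is used in [DKMZ], as is the idempotent truncation in §6.

## 2. Definitions and statement

Let $\Bbbk$ be a characteristic zero domain. Let $A=\bigoplus_{i,j\in I}jAi$ be a superalgebra, where $I$ is a set of orthogonal even idempotents, called colours. Let $a$ be a subalgebra with $I\subseteq a\subseteq A_{\bar0}$. Assume that each $jAi$ has a homogeneous basis containing a basis of $jai$, and fix such ordered bases. Put $A^{(1)}=A$ and $A^{(x)}=a$ for $x\ge2$. The Koszul sign rule applies throughout.

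### Webs

The strict monoidal supercategory $\mathbf{Web}$ has generating objects $i^{(x)}$, of colour $i\in I$ and thickness $x\ge0$. It has even generating morphisms (merges, splits and crossings)
$$\nabla_{x,y}:i^{(x)}i^{(y)}\to i^{(x+y)},\qquad \Delta_{x,y}:i^{(x+y)}\to i^{(x)}i^{(y)},\qquad c_{x,y}:i^{(x)}j^{(y)}\to j^{(y)}i^{(x)},$$
and coupons $f_x:i^{(x)}\to j^{(x)}$ for $f\in jA^{(x)}i$, with the parity of $f$. Strands of thickness zero are deleted: $i^{(0)}$ is the unit object, and a generator with a subscript $0$ is an identity.

We treat all thicknesses at once. For a word $\mathbf i=i_1\cdots i_p$, write $\mathbf i^{(\mathbf x)}=i_1^{(x_1)}\cdots i_p^{(x_p)}$, and let $H_{\mathbf i}$ be the formal direct sum of these objects over $\mathbf x\in\mathbb Z_{\ge0}^p$. A *map* $H_{\mathbf i}\to H_{\mathbf j}$ is a matrix of morphisms $\mathbf i^{(\mathbf x)}\to\mathbf j^{(\mathbf y)}$, called its *components*. Morphisms preserve total thickness, which we call *degree*. There are finitely many components in each degree, so maps can be composed and tensored. Let $W(\mathbf i,\mathbf j)$ be the module of maps with finitely many nonzero components.

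The generators assemble into maps $\nabla$, $\Delta$, $c$, and $[f]=\sum_x f_x$ for $f\in jai$. Let $\iota:\mathbf 1\to H_i$ and $\varepsilon:H_i\to\mathbf 1$ be the inclusion and projection of degree zero. They are a unit for $\nabla$ and a counit for $\Delta$. Write $c_k$ for the crossing of factors $k$ and $k+1$, and put
$$u*v=\nabla(u\otimes v)\Delta .$$
The defining relations of [DKMZ, §3.1] read as follows.

- **(R1)** $\nabla$ is associative and $\Delta$ is coassociative.
- **(R2)** $\Delta\nabla=(\nabla\otimes\nabla)c_2(\Delta\otimes\Delta)$.
- **(R3)** $\nabla_{x,y}\Delta_{x,y}=\binom{x+y}{x}\,\mathrm{id}$.
- **(R4)** For pairwise *distinct* colours, $c^2=1$ and $c_1c_2c_1=c_2c_1c_2$. A strand *slides* past merges and splits of a *different* colour. This means that
$$c(\nabla\otimes1)=(1\otimes\nabla)c_1c_2,\qquad c(1\otimes\nabla)=(\nabla\otimes1)c_2c_1,\tag{1}$$
and that the upside-down identities hold for $\Delta$.
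- **(R5)** $i_x=\mathrm{id}$, $(gf)_x=g_xf_x$, $(\alpha f)_x=\alpha^xf_x$ for $\alpha\in\Bbbk$, and $(f+g)_x=\sum_{t=0}^x f_t*g_{x-t}$.
- **(R6)** $f_1*f_1=0$ for odd $f$.
- **(R7)** $f_{x+y}\nabla_{x,y}=\nabla_{x,y}(f_x\otimes f_y)$ and $\Delta_{x,y}f_{x+y}=(f_x\otimes f_y)\Delta_{x,y}$.
- **(R8)** $c(f_x\otimes1)=(1\otimes f_x)c$ and $c(1\otimes f_x)=(f_x\otimes1)c$, for all colours.

### Schur algebras

Let $M(\mathbf i,\mathbf j)$ be the module of matrices whose $(s,r)$ entry lies in $j_sAi_r$. Write $E^f_{sr}$ for the matrix with $f$ in position $(s,r)$ and zeros elsewhere. Set
$$S(\mathbf i,\mathbf j)=\bigoplus_{d\ge0}\big(M(\mathbf i,\mathbf j)^{\otimes d}\big)^{\mathfrak S_d}.$$
Elements of equal degree are composed by factorwise matrix multiplication. The associative *star product* of elements of degrees $x$ and $y$ is
$$\xi*\zeta=\sum_\sigma(\xi\otimes\zeta)^\sigma,$$
summed over representatives of the cosets $(\mathfrak S_x\times\mathfrak S_y)\sigma$ in $\mathfrak S_{x+y}$. For $\xi\in S(\mathbf i,\mathbf j)$ and $\zeta\in S(\mathbf i',\mathbf j')$, the *shifted star product* $\xi\,\bar*\,\zeta\in S(\mathbf{ii}',\mathbf{jj}')$ places $\xi$ in the upper left block and $\zeta$ in the lower right block, and then applies $*$.

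### The two bases

Fix $\mathbf i,\mathbf j$. Consider triples $(r,s,b)$, with $b$ in the basis of $j_sAi_r$, in lexicographic order. An *index* $\mu$ is a finitely supported function from these triples to $\mathbb Z_{\ge0}$, with $\mu(r,s,b)\le1$ for odd $b$.

An index determines an ordered list of *strands* $(r,s,b,x)$. A triple with $\mu(r,s,b)=k>0$ contributes one strand of thickness $x=k$ if $b\in a$, and $k$ strands of thickness $x=1$ otherwise. Define two elements from this list.

- The web $w_\mu$ splits the inputs into these strands, applies the tensor product of their coupons $b_x$, and then crosses and merges them, so that $(r,s,b,x)$ runs from input $r$ to output $s$. By Lemma 3 below, the choice of crossings does not matter.
- The element $t_\mu\in S(\mathbf i,\mathbf j)$ is the ordered star product of the $(E^b_{sr})^{\otimes x}$ over the strands.

These are the elements $\eta^a_\mu$ and $\tilde\eta^a_\mu$ of [DKMZ]. Since $E^{*k}=k!\,E^{\otimes k}$ for even $E$, the element $t_\mu$ is $\prod_{r,s,\,b\notin a}\mu(r,s,b)!$ times the signed orbit sum of a basis tensor in which $E^b_{sr}$ occurs $\mu(r,s,b)$ times. Different indices give disjoint orbits, so **the $t_\mu$ are linearly independent**.

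Let $T(\mathbf i,\mathbf j)$ be their span. For $I=\{1\}$ and words of length $n$, its degree $d$ part is $T^A_a(n,d)$, by definition. Let $\mathbf T$ have objects $\mathbf i^{(\mathbf x)}$, now with zero parts retained. Its morphisms $\mathbf i^{(\mathbf x)}\to\mathbf j^{(\mathbf y)}$ are the span of those $t_\mu$ with $\sum_{s,b}\mu(r,s,b)=x_r$ and $\sum_{r,b}\mu(r,s,b)=y_s$.

For finite $I$ and words of equal length, these are the morphism spaces of [DKMZ, §7.4]. For unequal lengths, our rectangular matrices amount to padding with zero parts. (Those spaces are set to zero in [DKMZ], but padding is needed for an equivalence, because splits are nonzero.)

Finally, let $iV_n=(iA)^{\oplus n}$, viewed as row vectors with the right action of the Lie superalgebra $\mathfrak{gl}_n(A)$. In a symmetric superalgebra $\operatorname{Sym}U$, odd elements of $U$ square to zero.

**Theorem 1** (the basis theorem and Theorems A and B of [DKMZ]).

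1. The $w_\mu$ form a basis of $W(\mathbf i,\mathbf j)$.
2. For each $n\ge1$ there is a monoidal superfunctor $G_n$ from $\mathbf{Web}$ to right $\mathfrak{gl}_n(A)$-supermodules with $G_n(i^{(x)})=\operatorname{Sym}^x(iV_n)$. It is essentially surjective onto the full subcategory of tensor products of these modules, and it is injective on morphism spaces of degree at most $n$.
3. The supercategory $\mathbf T$ is monoidal under $\bar*$, and $t_\mu\mapsto w_\mu$ is a monoidal equivalence $\mathbf T\to\mathbf{Web}$. For $I=\{1\}$ it gives superalgebra isomorphisms
$$T^A_a(n,d)\cong\bigoplus_{\mathbf x,\mathbf y}\mathbf{Web}(\mathbf x,\mathbf y),$$
where $\mathbf x,\mathbf y$ run over the compositions of $d$ with $n$ nonnegative parts.

## 3. Crossings

Write $H=H_i$, and let $X,Y$ be tensor powers of $H$.

**Lemma 2 (cancellation).** Let $Q:X\to H\otimes X\otimes H$ and $P:H\otimes Y\otimes H\to Y$ satisfy $(\varepsilon\otimes1\otimes\varepsilon)Q=1$ and $P(\iota\otimes1\otimes\iota)=1$. Then $F\mapsto P(1\otimes F\otimes1)Q$ is injective on maps $X\to Y$.

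*Proof.* Let $d$ be the lowest degree in which a map $F\ne0$ is nonzero. In degree $d$ we have $1\otimes F\otimes1=\iota\varepsilon\otimes F\otimes\iota\varepsilon$. Hence $P(1\otimes F\otimes1)Q$ equals $F$ in degree $d$. ∎

In each application, the hypotheses on $P$ and $Q$ follow by deleting strands of thickness zero.

**Lemma 3.** The crossings make $\mathbf{Web}$ a symmetric monoidal supercategory, and each $H_i$ is a commutative and cocommutative bialgebra.

*Proof.* We begin with one colour. Relations (R1)–(R3) are invariant under turning diagrams upside down, so the same is true of their consequences.

*Commutativity.* By (R3), $\nabla\Delta$ is multiplication by $2^d$ in degree $d$. Hence $\nabla\Delta\nabla=\nabla(\nabla\Delta\otimes\nabla\Delta)$. Put $P=\nabla(\nabla\otimes1)$. By (R2) and associativity, this identity says
$$P(1\otimes\nabla c\otimes1)(\Delta\otimes\Delta)=P(1\otimes\nabla\otimes1)(\Delta\otimes\Delta).$$
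Cancellation gives $\nabla c=\nabla$. Upside down, $c\Delta=\Delta$.

*Sliding.* Expand each side of $\Delta\nabla(\nabla\otimes1)=\Delta\nabla(1\otimes\nabla)$ by applying (R2) twice and reassociating. The result is
$$(\nabla\otimes\nabla)(1\otimes F\otimes1)(\Delta\otimes1\otimes\Delta)=(\nabla\otimes\nabla)(1\otimes F'\otimes1)(\Delta\otimes1\otimes\Delta),$$
where $F,F':H^{\otimes3}\to H^{\otimes2}$ are
$$F=(\nabla\otimes1)\big(1\otimes c(\nabla\otimes1)\big)\,c_1\,(1\otimes\Delta\otimes1),$$
$$F'=(1\otimes\nabla)\big(c(1\otimes\nabla)\otimes1\big)\,c_3\,(1\otimes\Delta\otimes1).$$
Cancellation gives $F=F'$. In the component $(x,y,z)\to(z,x+y)$ the split must be $\Delta_{0,y}$, and we obtain the first identity in (1). In the component $(x,y,z)\to(y+z,x)$ it must be $\Delta_{y,0}$, and we obtain the second. Upside down, strands also slide past splits.

*Involutivity.* Put $P=(\nabla\otimes\nabla)c_2c_1c_3$. Sliding twice gives $c(\nabla\otimes\nabla)=Pc_2$. Using (R2) and $c\Delta=\Delta$, we get
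$$P(1\otimes c^2\otimes1)(\Delta\otimes\Delta)=c\Delta\nabla=\Delta\nabla=P(\Delta\otimes\Delta).$$
Cancellation gives $c^2=1$. Together with (R4), sliding and $c^2=1$ now hold for all colours.

*Braid relation.* The component $(x,y)\to(y,x)$ of (R2) expresses the one-colour crossing $c_{x,y}$ in terms of merges, splits and the crossings $c_{x-t,y-t}$ with $t>0$. By induction, it is a linear combination of diagrams made of merges and splits. Any third strand therefore slides past it. This is the braid relation when the first two colours agree.

Since $c^2=1$, the braid relation says that the hexagon formed by the six orderings of three strands commutes. This condition does not depend on the starting order. It therefore holds whenever two colours agree, and (R4) covers the remaining case.

By sliding, the braid relation and (R8), crossings are natural with respect to every generator. So they define a symmetry. The remaining bialgebra axioms are (R1), (R2) and the convention on thickness zero. ∎

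## 4. Spanning

We use standard facts valid in any symmetric monoidal category. Tensor products of commutative and cocommutative bialgebras are again such bialgebras. Tensor products of algebra maps are algebra maps. The symmetry is an algebra map, as is the multiplication of a commutative algebra.

Thus each $H_{\mathbf i}$ is a commutative and cocommutative bialgebra. Convolution, $u*v=\nabla(u\otimes v)\Delta$, makes $W(\mathbf i,\mathbf j)$ an associative **supercommutative** algebra with unit $\iota\varepsilon$. Deleting strands of thickness zero shows that
$$u\otimes v=(u\otimes\iota\varepsilon)*(\iota\varepsilon\otimes v).\tag{2}$$

Define the *elementary web* $e_{sr}(f,x)\in W(\mathbf i,\mathbf j)$ to be the coupon $f_x$ running from input $r$ to output $s$, with all other inputs and outputs of thickness zero. For $x=0$ it is the unit. By the definition of convolution,
$$w_\mu=\text{the ordered convolution product of the }e_{sr}(b,x)\text{ over the strands of }\mu.\tag{3}$$

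**Lemma 4.** The elementary webs generate $W(\mathbf i,\mathbf j)$ under convolution.

*Proof.* Let $C(\mathbf i,\mathbf j)$ be the subalgebra they generate. Each monomial has at most one nonzero component, so $C$ is closed under taking components. By (2), the identity of $\mathbf i^{(\mathbf x)}$ is $e_{11}(i_1,x_1)*\cdots*e_{pp}(i_p,x_p)$, which lies in $C$.

Every diagram is built from an identity by stacking generators on top and inserting or deleting strands of thickness zero. It therefore suffices to show that composing on the left with $\Phi=1\otimes\varphi\otimes1$ preserves $C$, for
$$\varphi\in\{\iota,\ \varepsilon,\ \nabla,\ \Delta,\ c,\ [f],\ f_1\}.$$

First apply $\Phi$ to one elementary web $e_{sr}(g,x)$, with $x\ge1$. If $\varphi$ does not act on output $s$, it meets only strands of thickness zero, and the result is elementary or zero. If it does act on output $s$, then:

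- $\nabla$ and $c$ only renumber that output, and $\varepsilon$ gives zero;
- $[f]$ and $f_1$ give $e_{sr}(fg,x)$ or zero, by (R5);
- $\Delta$ gives $\sum_t e_{sr}(g,t)*e_{s+1,r}(g,x-t)$, by (R7).

All these results lie in $C$.

Now consider products. The first six choices of $\varphi$ are even unital algebra maps, by Lemma 3 and (R7). For them $\Phi$ preserves the unit and $\Phi(u*v)=\Phi u*\Phi v$, so $\Phi$ preserves $C$.

For $\varphi=f_1$, a merge of total thickness one has one empty input. Thus $f_1\nabla=\nabla(f_1\otimes\iota\varepsilon+\iota\varepsilon\otimes f_1)$. Put $Z=1\otimes\iota\varepsilon\otimes1$, which preserves $C$ by the cases already treated. Then $\Phi\nabla=\nabla(\Phi\otimes Z+Z\otimes\Phi)$, so for homogeneous $f,u,v$,
$$\Phi(u*v)=\Phi u*Zv\pm Zu*\Phi v.$$
Also $\Phi$ kills the unit. Induction on the length of a monomial finishes the proof. ∎

**Corollary 5.** The $w_\mu$ span $W(\mathbf i,\mathbf j)$.

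*Proof.* Placing a map $H_{i_r}\to H_{j_s}$ between input $r$ and output $s$ respects convolution. By (R5), the $e_{sr}(b,x)$ with $b$ a basis element of $j_sA^{(x)}i_r$ therefore suffice as generators. Sort a monomial in them using supercommutativity. For $b\in a$, relations (R7) and (R3) give
$$e_{sr}(b,x)*e_{sr}(b,y)=\tbinom{x+y}{x}e_{sr}(b,x+y).$$
For $b\notin a$ only $e_{sr}(b,1)$ occurs, and if $b$ is odd its square is zero by (R6). By (3), every monomial is a scalar multiple of some $w_\mu$. ∎

## 5. Proof of Theorem 1

### Webs act on symmetric algebras

For a free supermodule $U$, the algebra $\operatorname{Sym}U$ is $\Bbbk$-free. It is a commutative and cocommutative superbialgebra in which the elements of $U$ are primitive.

Define $G_n(H_i)=\operatorname{Sym}(iV_n)$. Send $\nabla,\Delta,c$ to the product, the coproduct and the signed flip. Send $f_x$ to the $x$th symmetric power of left multiplication by $f$. These maps commute with the right action of $\mathfrak{gl}_n(A)$, which is by derivations and coderivations induced by right multiplication.

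All but three of the relations express the bialgebra axioms, properties of the flip, or functoriality and homogeneity of $\operatorname{Sym}^x$. The remaining three are checked as follows.

- For (R3), $\Delta_{x,y}$ sends a monomial to $\binom{x+y}x$ terms, each of which multiplies back to that monomial.
- The sum rule in (R5) is linearity when $x=1$. When $x\ge2$, the elements $f,g$ are even. Then $\operatorname{Sym}(f)*\operatorname{Sym}(g)$ and $\operatorname{Sym}(f+g)$ are algebra maps that agree in degree one, so they are equal.
- For (R6), supercommutativity of convolution gives $2(f_1*f_1)=0$, and the target is torsion-free.

So $G_n$ is a monoidal superfunctor, and it reaches all the stated objects.

Put $U_{\mathbf i}=\bigoplus_r i_rV_n$. Then $G_n(H_{\mathbf i})=\operatorname{Sym}U_{\mathbf i}$ as a bialgebra. Hence
$$G_n:W(\mathbf i,\mathbf j)\longrightarrow\operatorname{Hom}_\Bbbk(\operatorname{Sym}U_{\mathbf i},\operatorname{Sym}U_{\mathbf j})$$
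is a homomorphism of convolution algebras.

### Invariant tensors act on the same spaces

View $U_{\mathbf i}$ as matrices with $n$ columns whose $r$th row lies in $i_rV_n$. By left multiplication, an element $\xi\in S(\mathbf i,\mathbf j)$ of degree $d$ gives an $\mathfrak S_d$-equivariant map $U_{\mathbf i}^{\otimes d}\to U_{\mathbf j}^{\otimes d}$.

Let $\pi$ denote the projection from a tensor power to a symmetric power. Twice its kernel lies in the span of the elements $v-\sigma v$, and symmetric powers are torsion-free. So $\xi$ descends to a map $\Psi_n(\xi)$ on $\operatorname{Sym}^dU_{\mathbf i}$ with $\Psi_n(\xi)\pi=\pi\xi$. Extend it by zero to the other degrees. By construction, $\Psi_n$ respects composition.

**Lemma 6.** The map $\Psi_n$ takes the star product to convolution. It is injective in each degree $d\le n$.

*Proof.* Let $\xi,\zeta$ have degrees $x,y$. Let $N=\sum\sigma$ be the sum of the coset representatives in the star product, acting on tensors by signed permutations. The usual shuffle formula for the coproduct is $\Delta_{x,y}\pi=(\pi\otimes\pi)N$. Since $\pi\sigma^{-1}=\pi=\nabla(\pi\otimes\pi)$,
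$$\pi\,(\xi*\zeta)=\sum_\sigma\pi\sigma^{-1}(\xi\otimes\zeta)\sigma=\nabla(\Psi_n\xi\otimes\Psi_n\zeta)(\pi\otimes\pi)N=(\Psi_n\xi*\Psi_n\zeta)\,\pi .$$
This proves the first claim.

Let $P_{\mathbf i}=\bigoplus_r i_rA$ be a single column, so that $\operatorname{Sym}U_{\mathbf i}=(\operatorname{Sym}P_{\mathbf i})^{\otimes n}$. If $d\le n$, the summand of column degrees $(1^d,0^{n-d})$ is $P_{\mathbf i}^{\otimes d}$. Left multiplication preserves columns, so $\Psi_n(\xi)$ restricts to the natural map $\xi:P_{\mathbf i}^{\otimes d}\to P_{\mathbf j}^{\otimes d}$.

Let $v_r\in P_{\mathbf i}$ have entry $i_r$ in position $r$ and zeros elsewhere. The coordinates of $\xi(v_{r_1}\otimes\cdots\otimes v_{r_d})$ are the coefficients in $\xi$ of the basis tensors $E^{b_1}_{s_1r_1}\otimes\cdots\otimes E^{b_d}_{s_dr_d}$. So $\Psi_n(\xi)$ determines $\xi$. ∎

### Comparison

The maps $G_n(e_{sr}(b,x))$ and $\Psi_n((E^b_{sr})^{\otimes x})$ are equal: both are the $x$th symmetric power of left multiplication by $E^b_{sr}$. Both $G_n$ and $\Psi_n$ respect $*$, so (3) gives
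$$G_n(w_\mu)=\Psi_n(t_\mu)\qquad\text{for all }\mu\text{ and }n.\tag{4}$$

Fix a degree $d$ and take $n\ge d$. The right sides of (4) in degree $d$ are linearly independent, by Lemma 6 and the independence of the $t_\mu$. The $w_\mu$ span by Corollary 5. Hence they form a basis, and $G_n$ is injective in degree $d$. This proves parts 1 and 2.

We now have an even linear bijection $\Theta:W(\mathbf i,\mathbf j)\to T(\mathbf i,\mathbf j)$, given by $w_\mu\mapsto t_\mu$. It preserves components and satisfies $\Psi_n\Theta=G_n$. For composable $u,v$ of degree $d\le n$,
$$\Psi_n\Theta(uv)=G_n(u)G_n(v)=\Psi_n\big(\Theta(u)\Theta(v)\big).$$
By Lemma 6, $\Theta(uv)=\Theta(u)\Theta(v)$. In particular, $\mathbf T$ is closed under composition and has identities.

Let $\mu\oplus\nu$ be the block sum of two indices. By (2) and (3), $w_\mu\otimes w_\nu=w_{\mu\oplus\nu}$. By definition, $t_\mu\,\bar*\,t_\nu=t_{\mu\oplus\nu}$. Thus $\Theta$ takes $\otimes$ to $\bar*$, which makes $\mathbf T$ a monoidal supercategory. Its inverse defines a fully faithful monoidal superfunctor $\mathbf T\to\mathbf{Web}$ that is surjective on objects. Restricting to words of length $n$ and to degree $d$ gives the stated algebra isomorphism. This proves part 3. ∎

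## 6. The Howe decomposition

This section is independent of §§3–5. Let $\Bbbk$ be an algebraically closed field of characteristic zero, and let $A$ be finite-dimensional and semisimple. As in [DKMZ], isomorphisms of supermodules need not preserve parity.

We use two classical results, both found in [CW, Chapter 3].

- **Wedderburn theory.** The endomorphism algebra of a finite-dimensional simple supermodule is $\Bbbk$ or the rank one Clifford algebra $\mathrm{Cl}_1$. Tensor products of semisimple superalgebras are semisimple. An outer tensor product of simple supermodules is a sum of copies of one simple supermodule, denoted by $\circledast$. Every simple supermodule of the tensor product algebra arises uniquely in this way.
- **Berele–Regev and Sergeev.** The simple supermodules $T^\lambda$ of $\Bbbk\mathfrak S_d$ are indexed by partitions of $d$, and $T^\lambda$ occurs in $(\Bbbk^{p|q})^{\otimes d}$ exactly when $\lambda_{p+1}\le q$. Those of $\mathrm{Cl}_1^{\otimes d}\rtimes\mathfrak S_d$ are indexed by strict partitions of $d$, and $T^\lambda$ occurs in $(\mathrm{Cl}_1^{\oplus p})^{\otimes d}$ exactly when $\lambda$ has at most $p$ parts.

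The second result serves only to identify the index set.

Choose a primitive even idempotent $e_\alpha$ in each simple factor of $A$, for $1\le\alpha\le\ell$. Let $Ae_\alpha$ have dimension $p_\alpha|q_\alpha$, and put $K_\alpha=e_\alpha Ae_\alpha$. Let $\Lambda(n,d)$ be the set of multipartitions $\boldsymbol\lambda=(\lambda^1,\dots,\lambda^\ell)$ of $d$ such that:

- $\lambda^\alpha_{np_\alpha+1}\le nq_\alpha$ if $K_\alpha=\Bbbk$;
- $\lambda^\alpha$ is strict with at most $np_\alpha$ parts if $K_\alpha\cong\mathrm{Cl}_1$.

(The further bound on the length of hook partitions printed in [DKMZ, §11.5] must be omitted, since $(1,1,1)$ occurs in $(\Bbbk^{1|1})^{\otimes3}$.)

The bimodule $V_m\otimes_AV_n$ of [DKMZ] is the matrix space $M_{m\times n}(A)$.

**Theorem 7** (Theorem C of [DKMZ]). There are pairwise nonisomorphic simple $\mathfrak{gl}_n(A)$-supermodules $L_n(\boldsymbol\lambda)$, for $\boldsymbol\lambda\in\Lambda(n,d)$, such that for all $m,n\ge1$,
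$$\operatorname{Sym}^dM_{m\times n}(A)\cong\bigoplus_{\boldsymbol\lambda\in\Lambda(\min(m,n),d)}L_m(\boldsymbol\lambda)\circledast L_n(\boldsymbol\lambda)^*$$
as $(\mathfrak{gl}_m(A),\mathfrak{gl}_n(A))$-bisupermodules.

*Proof.* The algebra $B=A^{\otimes d}\rtimes\mathfrak S_d$ is semisimple by Maschke's argument. It acts on the right of $X_n=(A^{\oplus n})^{\otimes d}$, where we now use column vectors. For a simple right $B$-supermodule $D$, put $E_D=\operatorname{End}_B(D)$ and $L_n(D)=\operatorname{Hom}_B(D,X_n)$. Then $X_n=\bigoplus_D L_n(D)\otimes_{E_D}D$. Averaging and Schur's lemma give
$$\operatorname{Sym}^dM_{m\times n}(A)\cong\big(M_{m\times n}(A)^{\otimes d}\big)^{\mathfrak S_d}=\operatorname{Hom}_B(X_n,X_m)=\bigoplus_D\operatorname{Hom}_{E_D}(L_n(D),L_m(D)).\tag{5}$$

An element $y\in\mathfrak{gl}_n(A)$ acts on $X_n$ as $y*1^{\otimes(d-1)}$. A product of $k\le d$ such operators is $y_1*\cdots*y_k*1^{\otimes(d-k)}$ plus terms of the same form with smaller $k$. By induction, the image of $U(\mathfrak{gl}_n(A))$ contains all $y_1*\cdots*y_d$. These span $\operatorname{End}_B(X_n)=\bigoplus_D\operatorname{End}_{E_D}(L_n(D))$.

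Consequently, the nonzero $L_n(D)$ are pairwise nonisomorphic simple $\mathfrak{gl}_n(A)$-supermodules. Each nonzero summand of (5) is a simple sub-bimodule of $\operatorname{Hom}_\Bbbk(L_n(D),L_m(D))$, so it is $L_m(D)\circledast L_n(D)^*$.

It remains to decide when $L_n(D)\ne0$. For each composition $\mathbf d=(d_1,\dots,d_\ell)$ of $d$, put $e_{\mathbf d}=\bigotimes_\alpha e_\alpha^{\otimes d_\alpha}$, and let $e=\sum_{\mathbf d}e_{\mathbf d}$. The $e_\alpha$ generate $A$ as an ideal, and every $d$-fold tensor product of them is conjugate to some $e_{\mathbf d}$. So $BeB=B$, and $D\mapsto De$ is a Morita equivalence. Since $e_\alpha Ae_\beta=0$ for $\alpha\ne\beta$,
$$eBe=\bigoplus_{\mathbf d}\bigotimes_\alpha\big(K_\alpha^{\otimes d_\alpha}\rtimes\mathfrak S_{d_\alpha}\big),\qquad X_ne_{\mathbf d}=\bigotimes_\alpha\big((Ae_\alpha)^{\oplus n}\big)^{\otimes d_\alpha}.$$
The simple $B$-supermodules are therefore the $D^{\boldsymbol\lambda}$ with $D^{\boldsymbol\lambda}e\cong T^{\lambda^1}\circledast\cdots\circledast T^{\lambda^\ell}$. By the second classical result, $D^{\boldsymbol\lambda}$ occurs in $X_n$ exactly when $\boldsymbol\lambda\in\Lambda(n,d)$.

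Set $L_n(\boldsymbol\lambda)=L_n(D^{\boldsymbol\lambda})$. The sets $\Lambda(n,d)$ increase with $n$, so (5) is the stated decomposition. ∎
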